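\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\numberwithin{equation}{section}

\title{Nice Partitions of Gain-Graphic Arrangements\\ and Frame Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nice partitions of all frame matroids. This covers every
hyperplane arrangement, over any field, whose defining forms involve at most
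two variables each. Such a partition is an inductive factorization unless it
has a part of one explicit type, which comes from a Latin square of order at
least three. We also decide which realizations of a nice frame matroid are
free. In particular, every nice gain-graphic arrangement is free, and Terao's
conjecture holds for nice frame matroids over every field. These results
extend the known theory of signed graphs to arbitrary biased graphs. One of
the arrangements in the classification shows that an inductively factored
arrangement need not be \(K(\pi,1)\).
\end{abstract}

\section{Introduction}

Let \(\K\) be a field and \(V\) a finite set. A finite arrangement in
\(\K^V\) is \emph{gain-graphic} if each of its hyperplanes has an equation
\(x_v=0\), or \(x_u=\gamma x_v\) with \(u\ne v\) and \(\gamma\in\K^\times\).
We regard these hyperplanes as the loops and links of a graph on \(V\).
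Signed-graphic arrangements are the case \(\gamma=\pm1\), and roots of unity
give the subarrangements of the monomial reflection arrangements. The
underlying matroids are among Zaslavsky's \emph{frame matroids} of biased
graphs \cite{Z91}. This class also contains the Dowling geometries of all
finite groups, and many other non-representable matroids.

A partition of a simple matroid is \emph{nice} if its transversals are
independent and every nonempty flat meets some part in exactly one element.
Terao \cite{T92} showed that these are the partitions along which the
Orlik--Solomon algebra factors as a graded vector space. We call a matroid or
an arrangement nice if it has such a partition. The \emph{inductive
factorizations} of Jambu and Paris \cite{JP} are the nice partitions that can
be taken apart by deletion and restriction. They force freeness, while nice
partitions in general do not \cite{HR}.

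The nice partitions of graphic arrangements were determined by Liang, Wang
and Zhao \cite{LWZhao}, and affine deformations of these arrangements are
treated in \cite{LWZaff}. Liang, Wang and Zhou \cite{LWZ} proved that all nice
partitions of signed-graphic arrangements are inductive factorizations, which
settled a conjecture of Bailey \cite{Bailey}. Liang \cite{Liang} then
classified the free signed-graphic arrangements and described all their nice
partitions. For other gains, Hoge and R\"ohrle \cite{HRrefl} and M\"oller and
R\"ohrle \cite{MR} treated the reflection arrangements and their
restrictions. The reflection arrangement of \(G(r,r,3)\) is nice but not
inductively factored for \(r\ge3\) \cite{HRrefl}, so the theorem of
\cite{LWZ} cannot extend without an exception. We determine that exception
for all biased graphs. Call a part a \emph{triangle part} if it consists of
links among three vertices and has a link on each of the three pairs.

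\begin{theorem}\label{thm:main}
Let \(\pi\) be a nice partition of the frame matroid of a finite simple
biased graph. Then \(\pi\) is an inductive factorization if and only if every
triangle part of \(\pi\) has exactly three elements.
\end{theorem}

A triangle part \(T\) forces exactly \(|T|-1\) links on each side of its
triangle (Lemma~\ref{lem:latin}). The condition is therefore automatic for
signed graphs, and the theorem of \cite{LWZ} is a special case. We deduce
Theorem~\ref{thm:main} from a classification of all nice partitions of frame
matroids, Theorem~\ref{thm:structure}. On each connected component, the
partition is built from an explicit seed by adding simplicial vertices and
cyclic analogues of them. The classification also settles freeness, for every
realization of the matroid.

\begin{theorem}\label{thm:free}
Let \(\A\) be a central arrangement over \(\K\) whose matroid is the frame
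matroid of a biased graph, and let \(\pi\) be a nice partition of \(\A\).
Then \(\A\) fails to be free if and only if \(\K\) has characteristic \(p>0\)
and \(\pi\) has a triangle part \(T\) with \(|T|\ge4\) and \(p\mid |T|-1\).
If \(\A\) is free, its nonzero exponents are the sizes of the parts.
\end{theorem}

\begin{corollary}\label{cor:intro}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nice gain-graphic arrangement, over any field, is free.
\item Terao's conjecture holds over every field for the lattices of nice
frame matroids.
\item Every nice partition of a real arrangement whose matroid is a frame
matroid is an inductive factorization.
\end{enumerate}
\end{corollary}

From \cite{LWZ} we take the cores of parts, the idea of counting them, and the
division of parts into three types. The proof there goes on to exclude
several small signed graphs, using that two vertices carry at most two links.
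We instead change the representing graph so that the cores partition the
vertex set, and then study the strong components of the resulting digraph.

Section~\ref{sec:prelim} collects the background.
Section~\ref{sec:parts} describes the parts and constructs the digraph.
Section~\ref{sec:class} proves the classification and
Theorem~\ref{thm:main}. Section~\ref{sec:free} treats freeness, and ends with
a negative answer to the question of Falk and Randell
\cite[Problem~3.12]{FR} whether nice arrangements are \(K(\pi,1)\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Biased graphs and frame matroids}

The edges of a graph are \emph{links}, with two distinct ends, and
\emph{loops}, with one end. Cycles consist of links and may have length two.
A \emph{biased graph} \(\Omega\) is a finite graph \((V,E)\) with a family of
cycles, called \emph{balanced}, such that no theta subgraph contains exactly
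two balanced cycles. An edge set is balanced if it has no loop and all its
cycles are balanced. The \emph{frame matroid} \(M=F(\Omega)\) has rank function
\begin{equation}\label{eq:rank}
 \rk I=|V|-b(I),
\end{equation}
where \(b(I)\) is the number of balanced components of \((V,I)\), isolated
vertices included \cite[Theorem~2.1]{Z91}. The matroid of a gain-graphic
arrangement is of this form, a cycle being balanced when the product of the
gains \(\gamma\) around it is \(1\). We assume that \(\Omega\) is
\emph{simple}, that is, \(M\) is simple. Thus cycles of length two are
unbalanced, and a vertex \(v\) has at most one loop, denoted by \(h_v\). Links
with the same ends are called \emph{parallel}.

For \(W\subseteq V\), let \(E(W)\) be the set of edges with all ends in \(W\).
We use the following consequences of \eqref{eq:rank} without further comment.
\begin{itemize}
\item \(E(W)\) is a flat of rank at most \(|W|\). Rank is additive on
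vertex-disjoint edge sets, and no vertex meets exactly one element of a
circuit.
\item The closure of a balanced set is balanced. In particular, it contains
no loop and no two parallel links.
\item Three elements are collinear if and only if they lie in some
\(E(\{u,v\})\) or form a balanced triangle. So the line through links on
\(uv\) and \(uw\), where \(v\ne w\), has at most one more element. If it
exists, it is a link on \(vw\), called the \emph{completion} of the two links.
\end{itemize}

\subsection{Nice partitions}

A \emph{partial transversal} of a partition is a set with at most one element
in each part. The next facts are due to Terao \cite{T92} for arrangements. We
include a proof because our matroids need not be representable.

\begin{proposition}\label{prop:basic}
Let \(\pi\) be a nice partition of a simple matroid \(M\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every flat \(X\) meets exactly \(\rk X\) parts, and the partition
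induced on \(X\) is nice.
\item The characteristic polynomial of \(M\) is \(\prod_{B\in\pi}(t-|B|)\).
\item Each component of \(M\) is a union of parts, exactly one of which is a
singleton.
\end{enumerate}
\end{proposition}

\begin{proof}
For a nonempty flat \(X\), the sum of \((-1)^{|I|}\) over the partial
transversals \(I\subseteq X\) is \(\prod_B(1-|B\cap X|)=0\). Grouping the sets
\(I\) by closure shows that \((-1)^{\rk X}\mu(\varnothing,X)\) counts the
partial transversals that are bases of \(X\). This gives (ii). It also gives
(i), since the M\"obius function of a geometric lattice does not vanish.
Elements of different components form a two-point line, so they lie in
different parts. Finally, \(1\) is a simple root of the characteristic
polynomial of a connected simple matroid \cite{Crapo}.
\end{proof}

Conversely, nice partitions of the components combine to a nice partition of
\(M\). By (i), \emph{every line meets exactly two parts, one of them in a
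single element}. In particular, the line through two elements of a part has
exactly one element outside that part. We call this the \emph{line condition}.

\begin{lemma}\label{lem:modular}
Let \(F\) be a flat of a simple matroid on \(E\), and suppose that any two
elements of \(E\setminus F\) are collinear with an element of \(F\). Adding
the part \(E\setminus F\) to a nice partition of \(F\) gives a nice partition
of \(E\).
\end{lemma}

\begin{proof}
Transversals are independent because \(F\) is a flat. A nonempty flat either
meets \(F\), and has a singleton part there, or consists of one element.
\end{proof}

Here and below, empty parts are omitted. A set \(G\) of directed links of
\(\Omega\) is \emph{chordal} if it has no parallel links and no directed
cycle, and any two of its links with a common tail have a completion in \(G\).
The links of \(G\) with tail \(v\) form the \emph{out-star} of \(v\).

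\begin{lemma}\label{lem:chordal}
A chordal set \(G\) is balanced, and its out-stars form a nice partition of
\(M|G\).
\end{lemma}

\begin{proof}
Let \(B\) be the nonempty out-star of a source. The set \(G\setminus B\) is
chordal, so induction applies to it. It stays balanced when one link of \(B\)
is added, and the closure then contains \(G\). Now apply
Lemma~\ref{lem:modular} to \(M|G\).
\end{proof}

Thus chordal sets are the balanced chordal graphs, directed by a perfect
elimination ordering.

\subsection{Inductive factorizations and removable elements}

Let \(\pi\) be a partition of a simple matroid \(M\) on \(E\), and let
\(e\in B\in\pi\). Write \(\pi'\) for the partition induced on
\(M\setminus e\), and \(\rho\) for the natural map from \(E\setminus B\) to the
simplification \(M''\) of \(M/e\). When \(\rho\) is bijective, it carries the
parts other than \(B\) to a partition \(\pi''\) of \(M''\). The partition
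\(\pi\) is an \emph{inductive factorization} if \(E=\varnothing\), or if for
some \(e\) the map \(\rho\) is bijective and \(\pi'\), \(\pi''\) are inductive
factorizations \cite{JP,HR}.

If \(\pi\) is nice, we call \(e\) \emph{removable} when \(\pi'\) is nice. For
arrangements, the following is \cite[Proposition~2.1]{JP}.

\begin{lemma}\label{lem:JP}
If \(e\) is removable, then \(\rho\) is bijective and \(\pi''\) is nice.
\end{lemma}

\begin{proof}
A line through \(e\) meets exactly one part \(B'\ne B\). If it had two
elements of \(B'\), then deleting \(e\) would leave a line inside \(B'\). So
\(\rho\) is bijective. A transversal of \(\pi''\) is independent, since it
extends by \(e\) to a transversal of \(\pi\). Let \(X\ni e\) be a flat of rank
at least two. If \(X\cap B\ne\{e\}\), a singleton part of \(X\) lies outside
\(B\). If \(X\cap B=\{e\}\), so does a singleton part of the flat
\(X\setminus\{e\}\) of \(M\setminus e\).
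\end{proof}

The induction in \cite{LWZ} quotes \cite[Proposition~3.4]{MMR}, which states
that bijectivity of \(\rho\) implies removability. The next example shows that
this fails for general arrangements in positive characteristic. We shall
therefore verify removability directly.

\begin{example}
The plane \(\mathrm{PG}(2,q^2)\) has a classical partition into \(q^2-q+1\)
Baer subplanes. Each line meets one of them in \(q+1\) points and each of the
others in one point. Take two of the subplanes, \(B_1\) and \(B_2\), and a
point \(e\) over an extension field that lies on no line of
\(\mathrm{PG}(2,q^2)\). The partition \((\{e\},B_1,B_2)\) of this rank-three
configuration satisfies the line condition, so it is nice. The map \(\rho\) at
\(e\) is bijective. But \(B_1\cup B_2\) has rank three and only two parts.
\end{example}

\section{Structure of parts and reduced graphs}\label{sec:parts}

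In this section, \(\pi\) is a nice partition of \(M=F(\Omega)\). As in
\cite{LWZ}, the \emph{core} of a part is the set of vertices incident with all
its elements. A \emph{loop part} on a set \(Z\) of at least two vertices
consists of the loops \(h_z\), \(z\in Z\), and, if \(|Z|=2\), possibly some
links on \(Z\).

\begin{lemma}\label{lem:types}
A part with empty core is a loop part or a triangle part.
\end{lemma}

\begin{proof}
Give all loops a common second end \(0\notin V\). Two elements of a part are
collinear with a third, so they now share an end. Pairwise intersecting pairs
either have a common point or form a triangle. A common point \(0\), or a
triangle through \(0\), gives a loop part. Any other triangle gives a triangle
part.
\end{proof}

A \emph{Latin plane of order \(r\ge2\)} is a loopless simple biased graph on
three vertices \(a,b,c\), with \(r\) links on each side, in which any two
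links on different sides have a completion. Its balanced triangles form a
Latin square. Choose a balanced triangle \(e,t_a,t_b\), with links on
\(ab,ac,bc\), respectively. Let \(T\) consist of \(t_a,t_b\) and the links on
\(ab\) other than \(e\), and let \(S\) consist of the other links at \(c\). We
call \((\{e\},T,S)\) a \emph{Latin partition}. We use the same name when a
loop \(h_c\) is added to the graph and to \(S\). Note that \(|T|=r+1\). The
niceness of the plane belonging to \(G(r,r,3)\) is due to Hoge and R\"ohrle
\cite{HRrefl}.

\begin{lemma}\label{lem:latin}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Latin partitions are nice.
\item If \(T\) is a triangle part of \(\pi\) on the vertex set \(Z\), then
\(\pi\) induces a Latin partition \((\{e\},T,S)\) on \(E(Z)\).
\item In a Latin partition of order \(r\ge3\), every link is collinear with
two links of a part other than its own.
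\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the rank is three, so it suffices to check the line condition. It is
clear for the sides and for the two-point lines through \(h_c\). A balanced
triangle through \(e\) has its other links both in \(T\) or both in \(S\).
Every other balanced triangle meets both \(T\) and \(S\).

For (ii), links of \(T\) on different sides have a completion outside \(T\).
So every side has a link in \(T\) and a link outside \(T\). The flat \(E(Z)\)
has rank three, and its parts are \(T\), a singleton \(\{e\}\), and a third
part \(S\). If \(e\) were a loop, a side through it would meet three parts.
Hence \(e\) is a link, say on \(ab\), and \(E(\{a,b\})\subseteq T\cup\{e\}\).
In particular, \(a\) and \(b\) have no loops. Any links of \(T\) on \(ac\) and
\(bc\) have completion \(e\), so \(T\) has a single link \(t_a\) on \(ac\) and
a single link \(t_b\) on \(bc\).

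Let \(r\) be the number of links on \(ab\). Completing \(t_b\) with the links
of \(T\) on \(ab\) gives \(r-1\) distinct links of \(S\) on \(ac\), and
symmetrically there are \(r-1\) on \(bc\). Such a link on \(ac\) has a
completion with \(t_b\) and with every link of \(S\) on \(bc\). These
completions are distinct links on \(ab\). Hence \(bc\) has exactly \(r\)
links, and likewise so does \(ac\). All links of \(S\) therefore arise in this
way, and every pair of links on \(ac\) and \(bc\) has a completion. There are
thus \(r^2\) balanced triangles, so the same holds for the other pairs of
sides.

For (iii), \(e\) is collinear with \(t_a,t_b\). Each of \(t_a,t_b\) is
parallel to two links of \(S\), and each link of \(S\) is the completion of
two links of \(T\). A link of \(T\) on \(ab\) lies in \(r\ge3\) balanced
triangles, one of which avoids both \(t_a\) and \(t_b\).
\end{proof}

Call \(\Omega\) \emph{reduced} if neither \(\Omega\) nor any \(\Omega-v\) has
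a balanced component. The operation in the next proof is a form of the
roll-up used in the theory of frame matroids; see \cite{DF}.

\begin{lemma}\label{lem:reduced}
The matroid \(M\) is the frame matroid of a reduced biased graph in which
\(\pi\) has the same triangle parts as in \(\Omega\).
\end{lemma}

\begin{proof}
Delete isolated vertices. If \(\Omega\) is not reduced, some vertex \(v\) is
joined by a link \(f\) to a balanced component of \(\Omega-v\), with vertex
set \(K\), say. (If \(\Omega\) has a balanced component, take \(v\) in it.) Let
\(J\) be the set of links at \(v\) in the balanced flat
\(\cl(E(K)\cup\{f\})\). Form \(\Omega'\) by replacing each link of \(J\) by a
loop at its end in \(K\), keeping the bias of the surviving cycles.

Let \(I\subseteq E\), and let \(Q\) and \(Q'\) be the components of \((V,I)\)
containing \(v\) in \(\Omega\) and \(\Omega'\). In \(\Omega'\), the graph \(Q\)
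splits into \(Q'\) and components containing loops. If \(Q'\) contains an
element of \(J\), then \(Q\) has a cycle in \(E(K\cup\{v\})\) with exactly one
link in \(J\). This cycle is unbalanced by the definition of \(J\), so \(Q\)
and \(Q'\) are both unbalanced. Otherwise \(Q\) is the union of \(Q'\) and a
subgraph of \(E(K)\cup J\) meeting \(Q'\) only at \(v\), so \(Q\) is balanced
exactly when \(Q'\) is. Thus \(b(I)\) is unchanged, and \(F(\Omega')=M\).

No link of a triangle part lies in \(J\), since the side opposite \(v\) would
give parallel links in \(E(K)\). So the triangle parts are unchanged. The
number of loops has increased, and hence repetition ends with a reduced graph.
\end{proof}

\begin{proposition}\label{prop:orient}
Suppose that \(M\) is connected and \(\Omega\) is reduced. Then at most one
part has empty core. Call it \(T\), and put \(T=\varnothing\) if there is
none. The links outside \(T\) can be directed so that the other parts are the
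nonempty sets
\[
 B_v=\{\text{links with tail }v\}\cup(E(\{v\})\setminus T),\qquad v\in V.
\]
No part consists of two or more parallel links.
\end{proposition}

\begin{proof}
We have \(\rk M=|V|\) and \(\rk E(V\setminus\{v\})=|V|-1\) for each \(v\). By
Proposition~\ref{prop:basic}(i), there are \(|V|\) parts, and each vertex lies
in exactly one core. So there are as many empty cores as cores of size two. It
suffices to show that a part with a core of size two is a singleton. There is
then at most one such part, and we direct its link arbitrarily. The links of a
part with core \(\{v\}\) are directed away from \(v\).

Suppose that \(B\) has core \(\{i,j\}\) and \(|B|\ge2\). The line
\(E(\{i,j\})\) has exactly one element outside \(B\), and the part \(T\)
containing it has empty core. By Lemma~\ref{lem:latin}(ii), \(T\) is not a
triangle part. So it is a loop part on some set \(Z\), and we may assume that
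the element is \(h_i\) and that \(j\notin Z\).

Let \(K\) be the vertex set of the component of \(\Omega-i\) containing \(j\).
It is unbalanced, so \(\rk E(K)=|K|\). Hence \(B\) is the only part that meets
\(E(K\cup\{i\})\) and misses \(E(K)\). Thus \(T\) meets \(E(K)\), and \(K\)
meets \(Z\). Take a shortest path \(j=w_0,w_1,\ldots,w_m\) from \(j\) to \(Z\)
in \(\Omega-i\). Let \(p_k\) be its link on \(w_{k-1}w_k\), and let \(P_k\) be
the part containing \(p_k\). No two of the \(p_k\) have a completion, and
\(w_{k-1}\notin Z\). So \(B,T,P_1,\ldots,P_m\) are distinct. They are
therefore all the parts meeting \(X=E(\{i,w_0,\ldots,w_m\})\).

We claim that each \(P_k\) contains a link \(g_k\) on \(iw_k\). A link on
\(iw_k\) outside \(T\), with \(k\ge1\), shares a part with some \(p_l\), and
then \(l\in\{k,k+1\}\). The line through \(h_i,h_{w_m}\in T\) therefore
supplies \(g_m\). For \(1\le k<m\), the completion of \(g_{k+1}\) and
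\(p_{k+1}\) lies in neither \(P_{k+1}\) nor \(T\), and supplies \(g_k\). Now
\(X\) has no singleton part, a contradiction.
\end{proof}

\section{The classification and the main theorem}\label{sec:class}

\subsection{Seeds and simplicial blocks}

\begin{definition}
A \emph{seed} is the empty graph, or a simple biased graph with a partition of
one of the following forms.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \(E\) is the disjoint union of a chordal set \(G\) and a loop part \(T\)
on a clique of \(G\). The parts are \(T\) and the out-stars of \(G\).
\item \(E=G\cup E(Z)\), where \(Z=\{a,b,c\}\), the set \(E(Z)\) has a Latin
partition \((\{e\},T,S)\) of order at least three, and \(G\) is a chordal set
that contains \(e\) and avoids \(c\). The parts are \(T\), \(S\) and the
out-stars of \(G\).
\item Take a chordal graph \(G\), directed by a perfect elimination ordering,
with distinct vertices \(a,b,s,t\) such that the out-star of \(t\) is
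\(\{ta,tb\}\) and \(s\) is adjacent to \(a\) and \(b\). Make the edges at
\(t\) negative and the others positive. Identify \(s\) and \(t\) to a vertex
\(c\), so that an edge \(st\) becomes a loop, and add a negative link \(f\) on
\(ab\). The balanced cycles are those of positive sign. The parts are the
out-stars of \(G\), with \(f\) added to that of \(t\).
\end{enumerate}
\end{definition}

\begin{definition}
Let \(\varnothing\ne C\subseteq V\). Divide the edges meeting \(C\) into sets
\(B_v\), \(v\in C\), where the elements of \(B_v\) are incident with \(v\), and
direct the links of \(B_v\) away from \(v\). We call \(C\) a \emph{simplicial
block} if the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Any two elements of a set \(B_v\) are collinear with an element outside
\(B_v\).
\item If \(|C|\ge2\), then every neighbour of \(C\) outside \(C\) has a loop,
and for some \(w\in C\) the set \(E(C)\setminus B_w\) is a balanced flat
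without directed cycles.
\end{enumerate}
\emph{Adding the block} \(C\) means extending a partition of
\(E(V\setminus C)\) by the sets \(B_v\).
\end{definition}

Blocks with one vertex are Zaslavsky's bias-simplicial vertices \cite{Z01}.
For signed graphs, chordal graphs with two vertices identified, as in (S3),
and their attachment to looped vertices occur in Liang's construction
\cite{Liang}.

\begin{theorem}\label{thm:structure}
Let \(\Omega\) be a reduced simple biased graph whose frame matroid is
connected. A partition of \(F(\Omega)\) is nice if and only if it is obtained
from a seed by successively adding simplicial blocks. The blocks can be chosen
strongly connected.
\end{theorem}

By Proposition~\ref{prop:basic}(iii) and Lemma~\ref{lem:reduced}, this
describes the nice partitions of all simple frame matroids. We first prove
sufficiency, which needs neither reducedness nor connectedness.

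\begin{lemma}\label{lem:seednice}
The partition of a seed is nice.
\end{lemma}

\begin{proof}
The out-stars of \(G\) form a nice partition by Lemma~\ref{lem:chordal}. In
(S1) and (S2), \(G\) is a flat, because its closure is balanced. Case (S1)
follows from Lemma~\ref{lem:modular}. In (S2) we have \(\rk M=\rk G+2\), and
\(G\) together with any one element from each of \(T\) and \(S\) spans \(M\).
So transversals are independent. A nonempty flat either meets \(G\) or lies in
\(E(Z)\setminus\{e\}\), and in both cases it has a singleton part.

In (S3), represent each edge \(uv\) of \(G\) over \(\mathbb Q\) by
\(\varepsilon_u-\varepsilon_v\), and represent \(f\) by
\(\varepsilon_a+\varepsilon_b-\varepsilon_s-\varepsilon_t\). The substitution
\(\varepsilon_s\mapsto\varepsilon_c\), \(\varepsilon_t\mapsto-\varepsilon_c\)
is injective on vectors with coordinate sum zero, and gives the usual
representation of the signed graph. So these vectors represent \(M\), and
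\(M\setminus f\) is the cycle matroid of \(G\).

Let \(I\subseteq G\) be a partial transversal avoiding \(ta\) and \(tb\). By
Proposition~\ref{prop:basic}(i), its closure in \(G\) avoids them too. The
component of \(I\) containing \(t\) therefore contains neither \(a\) nor
\(b\), so \(f\notin\cl I\). Hence transversals are independent.

It remains to find a singleton part in a flat \(X\ni f\). If \(X\) contains
neither \(ta\) nor \(tb\), take \(\{f\}\). If it contains both, take a
singleton part of \(X\setminus\{f\}\). If it contains only \(ta\), say, then it
contains \(sb\). In \(G\), the component of \(X\setminus\{f\}\) containing
\(sb\) avoids \(t\), and we take a singleton part of that component.
\end{proof}

\begin{lemma}\label{lem:blocknice}
Adding a simplicial block to a nice partition gives a nice partition.
\end{lemma}

\begin{proof}
Put \(F=E(V\setminus C)\). If \(|C|=1\), apply Lemma~\ref{lem:modular}. Let
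\(|C|\ge2\). The flat \(E(C)\setminus B_w\) is chordal by (B1), so the
partition of \(E(C)\) is nice by Lemmas~\ref{lem:chordal}
and~\ref{lem:modular}.

Suppose that a circuit \(Y\) is a partial transversal. The set \(W\) of
vertices of \(C\) met by \(Y\) is nonempty. At most \(|W|\) elements of \(Y\)
meet \(W\), and each vertex of \(W\) meets at least two of them. So all these
elements are links within \(W\). Additivity of rank gives
\(Y\subseteq E(C)\), a contradiction.

Let \(X\) be a nonempty flat. It has a singleton part if it meets \(F\) or
lies in \(E(C)\). Otherwise, some graph component \(X_0\) of \(X\) contains a
link from \(C\) to a vertex \(a\notin C\). Since \(h_a\in F\) is not in \(X\),
the flat \(X_0\) is balanced. All its links are directed, and it has no
directed cycle, as that would be a dependent partial transversal. Choose a
vertex \(v\) whose out-star in \(X_0\) is nonempty and has only sinks of
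\(X_0\) as heads. Two links in this out-star would have a completion joining
two sinks, which is impossible. Thus \(|B_v\cap X|=1\).
\end{proof}

\subsection{Proof of the classification}

Let \(\pi\) be a nice partition of the form described in
Proposition~\ref{prop:orient}. Write \(x\to y\) for a link of \(B_x\) on
\(xy\). Let \(Z\) be the vertex set of \(T\), and let \(R\supseteq Z\) be the
set of vertices reachable from \(Z\) by directed paths. A directed cycle is a
partial transversal, so it is unbalanced. We need three more observations.
Call a nonempty vertex set \(W\) \emph{saturated} if \(B_v\) meets \(E(W)\)
for every \(v\in W\).
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item Let \(x_0\to\cdots\to x_m\) be a path avoiding \(z\), with \(x_0\to z\).
If no \(x_k\), \(k\ge1\), is joined to \(z\) by a link of \(B_z\cup T\), then
\(x_k\to z\) for every \(k\). This follows by taking successive completions.
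\item If \(W\) is saturated, then \(T\) misses \(E(W)\). Indeed, \(E(W)\)
already meets \(|W|\) other parts.
\item Let \(W\) be saturated and disjoint from \(Z\), and let \(a\notin W\). If
there is a link from \(W\) to \(a\) but none from \(a\) to \(W\), then \(a\) has
a loop. Indeed, \(E(W\cup\{a\})\) has larger rank than \(E(W)\), so it meets a
further part.
\end{enumerate}

\begin{proposition}\label{prop:block}
A strong component \(C\subseteq V\setminus R\) that no link enters from
outside is a simplicial block.
\end{proposition}

\begin{proof}
The edges meeting \(C\) are those of the sets \(B_v\), \(v\in C\), and (B1) is
the line condition. Let \(|C|\ge2\). Then \(C\) is saturated, so its
neighbours have loops by (O3). We now work in \(E(C)\). Choose a singleton
part of this flat. By strong connectivity, it consists of a link
\(g_0\colon u\to w\). Put \(C'=C\setminus\{w\}\).

We first show that every vertex of \(C'\) reaches \(u\) within \(C'\). Let
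\(A\) be the set of those that do not. If \(A\ne\varnothing\), there is a link
\(y\to x\) with \(y\in C\setminus A\) and \(x\in A\). There is also a directed
path from \(y\) to \(u\) whose vertices after \(y\) lie in \(C'\setminus A\).
No link goes from \(x\) to these vertices, so (O1) gives \(u\to x\). This
contradicts the choice of \(u\).

Call \(x\in C'\) \emph{active} if it has a loop or lies on a directed cycle in
\(C'\). The strong component of an active vertex in \(C'\) is saturated and
consists of active vertices. By (O3), all its out-neighbours in \(C'\) are
active too. Since \(u\) is not active, no vertex is. So \(E(C')\) has no loop
and no directed cycle. By the line condition, it has no parallel links and is
chordal. It is therefore balanced, and it connects \(C'\).

For a link \(q\) between \(w\) and \(C'\), the flat
\(X_q=\cl(E(C')\cup\{q\})\) is balanced of rank \(|C|-1\). The flat
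\(X_{g_0}\) meets every \(B_v\) with \(v\in C'\), so it misses \(B_w\). Suppose
that some link \(q\colon v\to w\) is not in \(X_{g_0}\). Then
\(g_0\notin X_q\), so \(X_q\) misses \(B_u\) and contains a link \(g\in B_w\).
Take a directed path from \(w\) to \(v\), with first link \(g'\). If \(g\) and
\(g'\) have the same head, we may assume \(g'=g\). Otherwise they have a
completion in \(E(C')\). In either case \(g'\in X_q\), and the path together
with \(q\) is a balanced directed cycle, a contradiction. Hence
\(E(C)\setminus B_w=X_{g_0}\), which proves (B2).
\end{proof}

\begin{proposition}\label{prop:loopseed}
If \(V=R\) and \(T\) is a loop part, then \((\Omega,\pi)\) is a seed of type
\textup{(S1)}.
\end{proposition}

\begin{proof}
A directed cycle or a loop outside \(T\), together with a path to it from
\(Z\), would give a saturated set contradicting (O2). So \(G=E\setminus T\)
consists of links and is acyclic. By the line condition, \(Z\) is a clique of
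\(G\).

Suppose that there are two links \(x\to y\). Their line has exactly one
element outside \(B_x\), and that element lies in \(T\). So exactly one of
\(x,y\) lies in \(Z\). Assume that \(y\in Z\), and take a shortest path
\(x_0\to\cdots\to x_m=x\) from \(Z\). Acyclicity gives \(x_0\ne y\) and
\(x_0\to y\). By (O1), \(x_k\to y\) for all \(k\). The flat
\(E(\{y,x_0,\ldots,x_m\})\) misses \(B_y\), and meets \(T\) and every
\(B_{x_k}\) at least twice. This is impossible.

Thus parallel links of \(G\) have their tail in \(Z\) and their head outside
\(Z\). If there are any, choose two such links \(x\to y\) with \(x\) as late
as possible in a linear order in which all links point forward. By the last
assertion of Proposition~\ref{prop:orient}, there is a link \(x\to y'\) with
\(y'\ne y\). Its completions with the two chosen links are parallel links on
\(yy'\). As \(y\notin Z\), they lie in \(G\) and have tail \(y'\), contrary to
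the choice of \(x\).

Finally, the completion of \(x\to y\) and \(x\to y'\) can lie in \(T\) only if
\(Z=\{y,y'\}\). Then \(x\in R\) would lie on a directed cycle. So \(G\) is
chordal.
\end{proof}

\begin{proposition}\label{prop:triseed}
If \(V=R\) and \(T\) is a triangle part, then \((\Omega,\pi)\) is a seed of
type \textup{(S2)} or \textup{(S3)}.
\end{proposition}

\begin{proof}
Let \((\{e\},T,S)\) be the Latin partition of \(E(Z)\), and let \(r\) be its
order. Then \(S\subseteq B_c\), and we may assume that \(e\) is directed
\(a\to b\). Let \(A\) be the set of vertices reachable from \(a\). A directed
cycle or a loop in \(A\) would give a saturated set containing \(a\). Adjoining
\(c\) to it would contradict (O2). So there is neither, and \(c\notin A\). The
set \(G_0=E(A)\setminus T\) has no parallel links, by the line condition. Two
of its links with a common tail cannot have their completion on \(ab\), since
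no vertex of \(A\) has a link to \(a\). Thus \(G_0\) is chordal.

Put \(Q=V\setminus(A\cup\{c\})\). Each \(x\in Q\) is reached from \(c\)
through \(Q\), so (O1) gives \(x\to a\) and \(x\to b\). The sets
\(E(\{x,a\})\) and \(E(\{x,b\})\) lie in \(B_x\), and hence have one element
each. We denote these links by \(xa\) and \(xb\). In particular, only \(c\) can
have a loop.

Suppose that \(r\ge3\). A link \(c\to x\) with \(x\notin Z\), completed with
the links \(c\to a\), would give \(r-1\ge2\) links between \(x\) and \(a\). This
is impossible for \(x\in A\) and for \(x\in Q\). So \(B_c=S\) and
\(Q=\varnothing\), and we have type (S2).

Now let \(r=2\). Write \(T=\{f,t_a,t_b\}\), and let \(s_a,s_b\) be the links of
\(S\) on \(ac,bc\). The balanced triangles on \(Z\) are
\begin{equation}\label{eq:four}
 \{e,t_a,t_b\},\quad\{e,s_a,s_b\},\quad\{f,t_a,s_b\},\quad\{f,s_a,t_b\}.
\end{equation}
Let \(N\) be the set of links with head \(c\), and \(P\) the set of links
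outside \(T\cup N\). We claim that \(P\) equals the balanced flat
\[
 X=\cl\bigl(G_0\cup\{s_a\}\cup\{xa:x\in Q\}\bigr).
\]
We have \(s_b\in X\) by \eqref{eq:four}. Consider a link \(x\to y\) with
\(x\in Q\cup\{c\}\) and \(y\notin Z\). Its completion with the link \(x\to a\)
is the only link between \(y\) and \(a\), which lies in \(X\). So \(x\to y\)
lies in \(X\). Taking completions along a path from \(c\) now gives
\(xb\in X\) for \(x\in Q\). Thus \(P\subseteq X\). Each link of \(T\) is
parallel to a link of \(P\), and each link of \(N\) closes a directed cycle
with links of \(P\). This proves the claim.

The completion of \(x\to c\) and \(xa\) is not \(s_a\), because \(P\) is a
flat. So it is \(t_a\). Consequently
\(P'=(P\setminus B_c)\cup N\cup\{t_a,t_b\}\) lies in the balanced flat spanned
by \(P\setminus B_c\) and \(t_a\). This flat does not contain \(f\), which is
parallel to \(e\). It contains no link of \(B_c\), since it would then contain
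\(P\), and hence both \(s_a\) and \(t_a\). So \(P'\) is a balanced flat.

Split \(c\) into a vertex \(s\) carrying \(B_c\) and a vertex \(t\) carrying
\(N\cup\{t_a,t_b\}\). Direct \(t_a,t_b\) away from \(t\), and replace \(h_c\),
if present, by \(s\to t\). The resulting digraph \(G\) has \(G-t=P\) and
\(G-s=P'\), so it has no parallel edges. It is acyclic, since \(P\) is
acyclic, \(s\) is a source, and paths from \(t\) stay in \(A\). The
out-neighbours of each vertex are pairwise adjacent. This follows because
\(P\) and \(P'\) are flats, except for a pair \(s\to t\), \(s\to y\). For that
pair, the line through \(h_c\) and \(c\to y\) has an element outside \(B_c\),
which joins \(y\) to \(t\). Hence \(G\) defines a seed \(\Sigma\) of type (S3),
with the same graph and partition as \(\Omega\). Its negative links are those
of \(T\cup N\).

The balanced triangles of \(\Omega\) and \(\Sigma\) agree. Indeed, a triangle
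with no negative link lies in \(P\), and one with exactly one is unbalanced
because \(P\) is a flat. Any other triangle either has two negative links and
lies in \(P'\), or lies in \(E(Z)\) and is governed by \eqref{eq:four}.
Finally, \(\pi\) is nice for both biased graphs. A longer cycle that is
balanced in one of them has two links in the same part. Their completion
splits the cycle into two shorter balanced cycles. By induction and the theta
property, the cycle is balanced in the other graph too. So \(\Omega=\Sigma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Sufficiency is given by Lemmas~\ref{lem:seednice} and~\ref{lem:blocknice}. For
necessity, apply Proposition~\ref{prop:orient}. No directed link leaves \(R\).
So if \(V\ne R\), there is a strong component \(C\) as in
Proposition~\ref{prop:block}. The flat \(E(V\setminus C)\) is a union of
parts, and its partition still satisfies the conclusion of
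Proposition~\ref{prop:orient}. Remove blocks in this way until \(V=R\). What
remains is empty, or is a seed by Propositions~\ref{prop:loopseed}
and~\ref{prop:triseed}.
\end{proof}

\subsection{Proof of the main theorem}

Let \(\pi\) be a nice partition of \(M=F(\Omega)\), where \(\Omega\) is any
simple biased graph. Call a triangle part \emph{large} if it has at least four
elements.

\begin{lemma}\label{lem:exists}
If no element is removable, then every component of \(M\) is the Latin plane
of a large triangle part.
\end{lemma}

\begin{proof}
An element removable in a component is removable in \(M\). By
Lemma~\ref{lem:reduced}, we may assume that Theorem~\ref{thm:structure}
applies. Ignore blocks without edges, and suppose that there is a last block
\(C\). If \(C=\{v\}\), each element of \(B_v\) is removable by
Lemma~\ref{lem:modular}.

If \(|C|\ge2\), strong connectivity gives a link \(g\in B_w\cap E(C)\). If two
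elements of some \(B_v\), \(v\in C\setminus\{w\}\), were collinear with \(g\),
all three would lie in \(E(C)\). This is impossible, since
\(E(C)\setminus B_w\) is a flat. So (B1) and (B2) survive the deletion of
\(g\), and \(g\) is removable by Lemma~\ref{lem:blocknice}.

We are left with a seed. In (S1), the elements of \(T\) are removable by
Lemma~\ref{lem:modular}. In (S3), \(f\) is removable. In (S2), \(h_c\) is
removable if it is present. Moreover, \(G\) then has exactly one singleton
out-star, so \(M|G\) is connected. If \(G\ne\{e\}\), a source of \(G\)
therefore has a link other than \(e\). Deleting it leaves a seed of type (S2).
Hence \(h_c\) is absent and \(G=\{e\}\).
\end{proof}

\begin{lemma}\label{lem:minors}
Let \(e\) be removable. Then \(M\setminus e\) and \(M''\) are frame matroids
of simple biased graphs in which every large triangle part of \(\pi'\) or
\(\pi''\) has the same size as some triangle part of \(\pi\).
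\end{lemma}

\begin{proof}
For \(M\setminus e\), delete the edge \(e\). For \(M/e\), we use
\cite[Theorem~2.5]{Z91}. If \(e\) is a link, its ends are identified and the
links parallel to it become loops. If \(e=h_v\), then \(v\) is deleted and the
links at \(v\) become loops at their other ends. We then simplify. In all
cases, a triangle of links in the new graph comes from three links of
\(\Omega\) with no common end. By Lemma~\ref{lem:types}, a triangle part of
\(\pi'\) or \(\pi''\) therefore comes from a triangle part of \(\pi\). The map
\(\rho\) is bijective by Lemma~\ref{lem:JP}. So it preserves sizes, and by
Lemma~\ref{lem:latin}(iii) the element \(e\) lies in no large triangle part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no triangle part is large, and use induction on \(|E|\). If
\(E\ne\varnothing\), Lemma~\ref{lem:exists} gives a removable element. By
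Lemmas~\ref{lem:JP} and~\ref{lem:minors}, the map \(\rho\) is bijective and the
induction hypothesis applies to \(\pi'\) and \(\pi''\). So \(\pi\) is an
inductive factorization.

Conversely, an inductive factorization allows the elements to be deleted one
at a time, with \(\rho\) injective at each step. Suppose that there is a large
triangle part, and consider the first link of its Latin plane to be deleted.
By Lemma~\ref{lem:latin}(iii), \(\rho\) is not injective at that step.
\end{proof}

\section{Freeness and Terao's conjecture}\label{sec:free}

We use the following results from \cite[Chapter~4]{OT}, valid over any field.
Localizations and products of free arrangements are free. The exponents of a
free arrangement are the roots of its characteristic polynomial. By Saito's
criterion, logarithmic derivations form a basis if their coefficient
determinant is a nonzero scalar multiple of the defining polynomial. By the
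addition theorem, if the deletion and the restriction at a hyperplane are free
with exponents \((d_1,\ldots,d_{\ell-1},d_\ell-1)\) and
\((d_1,\ldots,d_{\ell-1})\), then the arrangement is free with exponents
\((d_1,\ldots,d_\ell)\).

The two cases in the next proof are the classical multiplicative and additive
nets. For \(r=3\), the dependence of freeness on the characteristic is
Ziegler's example \cite[Example~4.1]{Ziegler}.

\begin{lemma}\label{lem:net}
Let \(\A\) realize a Latin plane of order \(r\ge3\) over a field \(\K\) of
characteristic \(p\ge0\). Let \(U_1,U_2,U_3\) be the spans of the defining
forms on the three sides.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(U_1\cap U_2\cap U_3=0\), then \(\K^\times\) has a subgroup of order
\(r\), so \(p\nmid r\), and \(\A\) is free.
\item Otherwise \(p>0\), the order \(r\) is a power of \(p\), and \(\A\) is not
free.
\end{enumerate}
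\end{lemma}

\begin{proof}
We may assume that \(\A\) lies in \(\K^3\). In (i), choose coordinates in which
the forms are \(x-\alpha y\), \(y-\beta z\), \(x-\gamma z\), where
\(\alpha,\beta,\gamma\) run through \(r\)-element sets
\(\Gamma_1,\Gamma_2,\Gamma_3\subseteq\K^\times\). After rescaling,
\(1\in\Gamma_1\cap\Gamma_2\). The Latin property gives
\(\Gamma_1\Gamma_2\subseteq\Gamma_3\), so the three sets are the same subgroup.
Thus \(\A\) is defined by \((x^r-y^r)(y^r-z^r)(x^r-z^r)\). Saito's criterion
applies to the Euler derivation and the usual derivations for \(G(r,r,3)\),
\[
 x^{r+1}\partial_x+y^{r+1}\partial_y+z^{r+1}\partial_z,\qquad
 (yz)^{r-1}\partial_x+(xz)^{r-1}\partial_y+(xy)^{r-1}\partial_z .
\]

In (ii), choose coordinates in which the forms are \(x-\alpha z\),
\(y-\beta z\), \(x+y-\gamma z\), with \(0\in\Gamma_1\cap\Gamma_2\). Now
\(\Gamma_1+\Gamma_2\subseteq\Gamma_3\), so the three sets are the same additive
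subgroup \(\Gamma\) of \(\K\). Hence \(r\) is a power of \(p>0\), and
\(\varphi(x)=\prod_{\alpha\in\Gamma}(x-\alpha z)\) is additive in \(x\). So
\(\varphi(x)\partial_x+\varphi(y)\partial_y\) is a logarithmic derivation of
degree \(r\) that is not a multiple of the Euler derivation. If \(\A\) were
free, its exponents would be the part sizes \(1,r+1,2r-2\), and the last two
exceed \(r\). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that \(p\mid|T|-1\) for a large triangle part \(T\) on \(Z\). Its Latin
plane falls under Lemma~\ref{lem:net}(ii). The loop \(h_c\) is absent, since
its form would lie in exactly two of the spaces \(U_i\). So the Latin plane is
the localization \(E(Z)\), and \(\A\) is not free.

Suppose that there is no such part, and use induction on \(|\A|\). If some
element is removable, the deletion and the restriction satisfy the same
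hypothesis by Lemmas~\ref{lem:JP} and~\ref{lem:minors}. They are free, with
nonzero exponents the part sizes of \(\pi'\) and \(\pi''\), and the addition
theorem applies. Otherwise \(\A\) is a product of free arrangements, by
Lemmas~\ref{lem:exists} and~\ref{lem:net}. The exponents are given by
Proposition~\ref{prop:basic}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
In a gain-graphic arrangement, the sides of a Latin plane span three
coordinate planes. So Lemma~\ref{lem:net}(i) applies to every large triangle
part, and Theorem~\ref{thm:free} gives (i). Terao's conjecture
\cite[Conjecture~4.138]{OT} says that freeness over a given field depends only
on the intersection lattice. The criterion of Theorem~\ref{thm:free} does not
involve the realization, which gives (ii). Over \(\mathbb R\), neither case of
Lemma~\ref{lem:net} can occur, so (iii) follows from Theorem~\ref{thm:main}.
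\end{proof}

Theorem~\ref{thm:main} concerns a given partition. We can also decide when
some partition is an inductive factorization, which is the form of the
question in Bailey's conjecture.

\begin{corollary}
For a central arrangement \(\A\) whose matroid is a frame matroid, the
following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\A\) has an inductive factorization.
\item \(\A\) is nice and inductively free.
\item \(\A\) is nice, and no localization realizes a Latin plane of order at
least three.
\end{enumerate}
\end{corollary}

\begin{proof}
That (i) implies (ii) is proved in \cite{JP,HR}. Inductive freeness passes to
localizations \cite{HRS}. In a Latin plane of order \(r\ge3\), every
restriction to a hyperplane has nonzero exponents \(1,r\), and \(r\) is not
among \(1,r+1,2r-2\). So no realization is inductively free, and (ii) implies
(iii).

Assume (iii), and apply Theorem~\ref{thm:structure} to each component. A large
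triangle part can occur only in a seed (S2), and then \(h_c\) is present.
Partition this seed again as follows. Start with \(\{h_c\}\). Add the block
\(\{a,b\}\) with \(w=a\), where \(B_b\) consists of \(e\) and the links on
\(bc\), and \(B_a\) consists of the other links of the Latin plane. Then add
the remaining vertices of \(G\) one by one, reversing a perfect elimination
ordering that ends with \(a,b\). The conditions on the later blocks do not
involve the partition of the seed. We obtain a nice partition with no large
triangle part, and Theorem~\ref{thm:main} gives (i).
\end{proof}

Jambu and Paris \cite[Proposition~3.4 and Theorems~5.1,~6.1]{JP} proved the
next statement for inductive factorizations of real arrangements. It therefore
follows from Corollary~\ref{cor:intro}(iii). The signed-graphic case is in
\cite{LWZ}.

\begin{corollary}
Let \(\pi\) be a nice partition of a real arrangement whose matroid is a frame
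matroid. For some base region, the poset of regions is a lattice with
rank-generating function \(\prod_{B\in\pi}(1+t+\cdots+t^{|B|})\).
\end{corollary}

Finally, we show that asphericity cannot be added to these conclusions. The
example is a single block added to a loop. It belongs to a family of free
arrangements studied by DiPasquale \cite{DiP}.

\begin{proposition}\label{prop:kpi}
The arrangement \(\A\) in \(\mathbb C^4\) defined by
\[
 x_0\,(x_1-x_2)(x_2-x_3)(x_3+x_1)\prod_{i=1}^3(x_i^2-x_0^2)
\]
has an inductive factorization, but its complement \(X\) is not aspherical.
\end{proposition}

\begin{proof}
Direct \(1\to2\to3\to1\), and direct the other links towards \(0\). Then
\(\{1,2,3\}\) is a simplicial block added to \(\{h_0\}\).
Lemma~\ref{lem:blocknice} and Theorem~\ref{thm:main} give an inductive
factorization.

Let \(Y\subset\mathbb C^3\) be the set where
\(x_1x_2x_3(x_1-x_2)(x_2-x_3)(x_3+x_1)\ne0\). The map
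\[
 (u,v)\longmapsto(1,e^{2\pi iu},e^{2\pi i(u+v)})
\]
sends the complement in \(\mathbb C^2\) of the lines \(u\in\mathbb Z\),
\(v\in\mathbb Z\), \(u+v\in\frac12+\mathbb Z\) into \(Y\). The real triangle
\(u>0\), \(v>0\), \(u+v<\frac12\) meets none of these lines, and its vertices
are double points. So the meridians of its three sides, joined to a base point
within the triangle, commute pairwise. Their images and the central loop
\(\theta\mapsto e^{i\theta}(x_1,x_2,x_3)\) are four commuting elements of
\(\pi_1(Y)\).

These loops and the commuting homotopies lie in a compact path-connected set
\(K\subset Y\). For small \(\epsilon>0\), we have
\(\{|x_0|=\epsilon\}\times K\subset X\). The first factor supplies a fifth
commuting element of \(\pi_1(X)\). The winding numbers of
\[
 x_1-x_2,\quad x_2-x_3,\quad x_3+x_1,\quad x_1-x_0,\quad x_0
\]
along the five loops form a unitriangular matrix. Hence \(\pi_1(X)\) contains
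\(\mathbb Z^5\). But \(X\) has the homotopy type of a CW complex of dimension
at most four, so it is not aspherical.
\end{proof}

This answers \cite[Problem~3.12]{FR} in the negative. The substitution
\(x_0=(y_2-y_3)/2\), \((x_1,x_2,x_3)=(y_4-m,\,y_1-m,\,-y_4-m)\), where
\(m=(y_2+y_3)/2\), identifies \(\A\) with the arrangement of the positive
roots of \(D_4\) of height at most three. It was known that this arrangement
is inductively factored and has a non-aspherical restriction
\cite[Example~2.15]{MMR}. Proposition~\ref{prop:kpi} contradicts, in type
\(D_4\), the assertion in \cite{AR} that all ideal arrangements of classical
type are aspherical.

\begin{thebibliography}{99}
\small
\bibitem{AR} N.~Amend and G.~R\"ohrle, The topology of arrangements of ideal
type, \emph{Algebr. Geom. Topol.} 19 (2019).
\bibitem{Bailey} G.~D.~Bailey, Inductively factored signed-graphic
arrangements of hyperplanes, preprint.
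\bibitem{Crapo} H.~H.~Crapo, A higher invariant for matroids,
\emph{J. Combin. Theory} 2 (1967), 406--417.
\bibitem{DF} M.~DeVos and D.~Funk, Almost balanced biased graph
representations of frame matroids, \emph{Adv. in Appl. Math.} 96 (2018).
\bibitem{DiP} M.~DiPasquale, A homological characterization for freeness of
multi-arrangements, arXiv:1806.05295.
\bibitem{FR} M.~Falk and R.~Randell, On the homotopy theory of arrangements,
II, in \emph{Arrangements---Tokyo 1998}, Adv. Stud. Pure Math. 27, 2000.
\bibitem{HR} T.~Hoge and G.~R\"ohrle, Addition-deletion theorems for
factorizations of Orlik--Solomon algebras and nice arrangements,
\emph{European J. Combin.} 55 (2016); arXiv:1402.3227.
\bibitem{HRrefl} T.~Hoge and G.~R\"ohrle, Nice reflection arrangements,
\emph{Electron. J. Combin.} 23 (2016); arXiv:1505.04603.
\bibitem{HRS} T.~Hoge, G.~R\"ohrle and A.~Schauenburg, Inductive and recursive
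freeness of localizations of multiarrangements, in \emph{Algorithmic and
Experimental Methods in Algebra, Geometry, and Number Theory}, Springer, 2017.
\bibitem{JP} M.~Jambu and L.~Paris, Combinatorics of inductively factored
arrangements, \emph{European J. Combin.} 16 (1995), 267--292.
\bibitem{Liang} W.~Liang, The freeness of Weyl subarrangements of type \(B\),
arXiv:2612.33020.
\bibitem{LWZhao} W.~Liang, S.~Wang and C.~Zhao, Characterizing nice partition
of graphical arrangements, arXiv:2412.06645.
\bibitem{LWZ} W.~Liang, S.~Wang and Y.~Zhou, Nice partitions of signed-graphic
arrangements are inductive factorizations, arXiv:2610.38412.
\bibitem{LWZaff} W.~Liang, S.~Wang and Y.~Zhou, Nice partitions,
supersolvability, and freeness in deformations of graphic arrangements,
arXiv:2609.39407.
\bibitem{MMR} T.~M\"oller, P.~M\"ucksch and G.~R\"ohrle, On formality and
combinatorial formality for hyperplane arrangements, arXiv:2202.09104.
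\bibitem{MR} T.~M\"oller and G.~R\"ohrle, Nice restrictions of reflection
arrangements, arXiv:1609.06908.
\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes},
Springer, 1992.
\bibitem{T92} H.~Terao, Factorizations of the Orlik--Solomon algebras,
\emph{Adv. Math.} 91 (1992), 45--53.
\bibitem{Z91} T.~Zaslavsky, Biased graphs. II. The three matroids,
\emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.
\bibitem{Z01} T.~Zaslavsky, Supersolvable frame-matroid and graphic-lift
lattices, \emph{European J. Combin.} 22 (2001), 119--133.
\bibitem{Ziegler} G.~M.~Ziegler, Matroid representations and free
arrangements, \emph{Trans. Amer. Math. Soc.} 320 (1990), 525--541.
\end{thebibliography}

\end{document}
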